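\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Multilinear spherical convolutions]
{A short proof of the $L^p$ estimates for multilinear spherical convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq2$ and functions $f_1,\dots,f_n$ on $\R$, let
$$T(f_1,\dots,f_n)(x)=\int_{\mathbb S^{n-1}}\prod_{j=1}^n f_j(x-\sigma_j)\,d\sigma .$$
Shrivastava and Shuin gave necessary conditions for $T$ to map
$\prod_j L^{p_j}(\R)$ into $L^r(\R)$, $1\leq p_j,r\leq\infty$, and proved
estimates at the endpoints of the resulting region. We give a short
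self-contained proof of their theorems, in which all the positive results
come from one inequality for product sets. The proof also decides strong
type at every point. The necessary conditions are sufficient when $n\geq3$,
and when $n=2$ they are sufficient except on six closed line segments.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Fix $n\geq2$ and write $d\sigma$ for the rotation invariant probability
measure on $\mathbb S^{n-1}$. The subject of this paper is the operator
$$T(f_1,\dots,f_n)(x)=\int_{\mathbb S^{n-1}}\prod_{j=1}^n f_j(x-\sigma_j)\,d\sigma,
\qquad x\in\R,$$
acting on Borel functions on the line. For $1\leq p_1,\dots,p_n,r\leq\infty$
we say that $T$ is of \emph{strong type} at the point
$(\frac1{p_1},\dots,\frac1{p_n};\frac1r)$ if
\begin{equation}\label{strong}
\|T(f_1,\dots,f_n)\|_r\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
It is of \emph{restricted type} if \eqref{strong} holds for characteristic
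functions, and of \emph{weak type} if \eqref{strong} holds with
$L^{r,\infty}$ in place of $L^r$. The constants implied by $\lesssim$,
$\gtrsim$ and $\simeq$ depend only on $n$ and the exponents.

The case $p_1=\dots=p_n=p$ goes back to Oberlin~\cite{Ob}. Bak and
Shim~\cite{BS} upgraded his restricted type estimates on the boundary, and
for $n\geq3$ the outcome is the following.

\begin{theorem}[\cite{Ob,BS}]
Let $n\geq3$ and $p_1=\dots=p_n=p$. Then \eqref{strong} holds exactly when
$(\frac1p,\frac1r)$ belongs to the closed pentagon with vertices $(0,0)$,
$(\frac{n-1}{n+1},0)$, $(\frac{n+1}{n+3},\frac2{n+3})$,
$(\frac{n+1}{n+2},1)$, $(\frac1n,1)$.
\end{theorem}

For $n=2$, Bak and Shim obtained strong type on part of the critical
boundary and disproved it for $p=3$, $r=\infty$. In this case $T$ is the
bilinear circular average. We refer to the survey~\cite{Bo} for that
operator and its maximal functions, and to Wei~\cite{W} for the endpoint
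$r=\frac12$, which is outside our range.

Shrivastava and Shuin~\cite{SS} allowed the $p_j$ to differ. They found a
polytope $\mathcal R$ of necessary conditions and proved the following. The
points named here are recalled in Section~\ref{main}.

\begin{theorem}[{\cite[Theorems 2.1, 2.3, 2.4]{SS}}]\label{SSthm}
Strong type is possible only in $\mathcal R$.
\begin{enumerate}
\item For $n=2$, $T$ is of strong type at $O,C,M$, of restricted type at
$P,G,E,B$, and of weak type at $K$. It is not of strong type at $P,G,E,B,K$
or on the open segment $BE$.
\item For $n\geq3$, $T$ is of strong type at $O,B,M,A,A^*,C,Z,Z^*,G$, of
restricted type at $E,P$, and of restricted weak type at $K$. For $n=3$ it
is also of strong type at $N,N^{*1},N^{*3}$.
\end{enumerate}
\end{theorem}

The proof in~\cite{SS} goes through these points one by one. It takes the
estimates at $B,M,A,Z^*$ from~\cite{Ob,BS} and reaches $E$ through the
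estimate at $B$ in one dimension less. It also uses Christ's interpolation
theorem~\cite{Ch}, the asymptotics of $\widehat{d\sigma}$, and five separate
counterexamples for $n=2$.

Our aim is to prove Theorem~\ref{SSthm} by one elementary argument that
needs none of these results. We view $T$ as an $(n+1)$-linear form given by
a measure on a cylinder in $\R^{n+1}$. To estimate the measure of a product
set, we slice along one or two of its largest factors (Lemma~\ref{sets}).
This gives a whole face of exponents at once, and summing over level sets
then gives the estimates for functions (Lemma~\ref{functions}). One example
accounts for all the failures when $n=2$.

Several ingredients have earlier sources. The examples in
Section~\ref{nec} are Oberlin's, and the logarithmic example in
Section~\ref{suf} is a truncated form of those in~\cite{SS}. The symmetry
between $T$ and its adjoints is exploited in~\cite{SS}. Our partition of the
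cylinder is a variant of the decomposition of the sphere in~\cite{BS,SS}.
The summation in Lemma~\ref{functions} is the standard argument behind
multilinear Marcinkiewicz interpolation; see~\cite{Ch,J,MTT}. We write it
out in full. The simplification comes from Lemma~\ref{sets}.

We use the following notation. Put $p_0=r'$ and $\alpha_h=1/p_h$ for
$0\leq h\leq n$. We identify a point $(\frac1{p_1},\dots,\frac1{p_n};\frac1r)$
with $\alpha=(\alpha_0,\dots,\alpha_n)\in[0,1]^{n+1}$ and write
$|\alpha|=\sum_h\alpha_h$. Let $\mu$ be the image of $dx\,d\sigma$ under
$(x,\sigma)\mapsto(x,x-\sigma_1,\dots,x-\sigma_n)$. It is carried by the
cylinder
$$\Sigma=\{y\in\R^{n+1}:Q(y)=1\},\qquad Q(y)=\sum_{j=1}^n(y_j-y_0)^2 .$$
Each coordinate $y_h$ pushes $\mu$ forward to Lebesgue measure, so null sets
in $\R$ may be ignored. By positivity and duality, \eqref{strong} is
equivalent to
\begin{equation}\label{form}
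\Lambda(f_0,\dots,f_n):=\int\prod_{h=0}^n f_h(y_h)\,d\mu(y)
\lesssim\prod_{h=0}^n\|f_h\|_{p_h}.
\end{equation}
By monotone convergence we may, and always do, take the $f_h$ nonnegative,
bounded and compactly supported.

Since $d\sigma$ is a multiple of $\delta(|u|^2-1)\,du$, we have
$d\mu=c_n\,\delta(Q(y)-1)\,dy$. Solving $Q(y)=1$ for any one variable $y_j$,
$0\leq j\leq n$, therefore gives
\begin{equation}\label{graph}
\int F\,d\mu=c_n\int_{\R^n}\ \sum_{y_j:\,Q(y)=1}\frac{F(y)}{|\partial_jQ(y)|}
\ \prod_{h\neq j}dy_h\qquad(F\geq0).
\end{equation}
The sum has at most two terms. The points where $\partial_jQ=0$ form a null
set on both sides and are discarded.

Section~\ref{main} contains the statements, and Section~\ref{nec} proves the
necessary conditions. The two lemmas occupy Section~\ref{lemmas}, and the
sufficient part is deduced from them in Section~\ref{suf}.

\section{Main results}\label{main}

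\subsection{Necessary part}

\begin{theorem}[Necessary conditions]\label{thm:nec}
If $T$ is of strong type at $\alpha$, then
\begin{equation}\label{R}
|\alpha|\geq1\qquad\text{and}\qquad
|\alpha|+\alpha_k+\alpha_l\leq n+1\quad\text{for all }0\leq k<l\leq n .
\end{equation}
\end{theorem}

Substituting $\alpha_0=1-\frac1r$ turns \eqref{R} into the three conditions
of~\cite{SS}. With $1\leq k,l\leq n$ and $k\neq l$, they read
$$\frac1r\leq\sum_{j=1}^n\frac1{p_j},\qquad
\sum_{j=1}^n\frac1{p_j}+\frac1{p_k}\leq n-1+\frac2r,\qquad
\sum_{j=1}^n\frac1{p_j}+\frac1{p_k}+\frac1{p_l}\leq n+\frac1r .$$

\subsection*{The region $\mathcal R$ and its named points}
Let $\mathcal R$ be the set of $\alpha\in[0,1]^{n+1}$ satisfying \eqref{R}.
It is invariant under all permutations of $\alpha_0,\dots,\alpha_n$. The
points of Theorem~\ref{SSthm} are listed below in the form
$(\frac1{p_1},\dots,\frac1{p_n};\frac1r)$, up to the order of the $p_j$.
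Points in the same item differ by a permutation of $\alpha$.
\begin{itemize}
\item $O=(0,\dots,0;0)$ and $C=(0,\dots,0,1;1)$.
\item $M=(\frac{n+1}{n+3},\dots,\frac{n+1}{n+3};\frac2{n+3})$.
\item $B=(b,\dots,b;0)$ and $G=(b,\dots,b,1;\frac2{n+1})$, where
$b=\frac{n-1}{n+1}$.
\item $A=(a,\dots,a;1)$ and $A^*=(a,\dots,a,0;\frac1{n+2})$, where
$a=\frac{n+1}{n+2}$.
\item $E=(0,e,\dots,e;0)$, $P=(e,\dots,e,1;1)$ and
$K=(0,e,\dots,e,1;\frac1n)$, where $e=\frac{n-1}n$.
\item $Z=(1,\dots,1,0;1)$ and $Z^*=(1,\dots,1,0,0;0)$.
\item For $n=3$: $N=(\frac35,\frac35,\frac15;0)$,
$N^{*1}=(1,\frac35,\frac15;\frac25)$ and $N^{*3}=(\frac35,\frac35,1;\frac45)$.
\end{itemize}
They all lie in $\mathcal R$. Indeed, $|\alpha|$ plus the two largest
coordinates of $\alpha$ equals $2$ in the first item and $n+1$ in the
others, and $|\alpha|\geq1$ throughout.

\subsection{Sufficient part}
For $n=2$ define the exceptional set
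$$\mathcal E=\{\alpha:\ \alpha\text{ is a permutation of }(1,t,1-2t)
\text{ for some }\tfrac13\leq t\leq\tfrac12\}\subset\mathcal R .$$
It is the union of the closed segments $BE$, $GK$, $GP$ and their images
$BE'$, $G'K'$, $G'P'$ under the interchange of $p_1$ and $p_2$.

\begin{theorem}[Sufficient part for $n=2$]\label{thm:two}
Let $n=2$.
\begin{enumerate}
\item $T$ is of strong type on $\mathcal R\setminus\mathcal E$, in
particular at $O,C,M$.
\item $T$ is of restricted type on $\mathcal E\setminus\{K,K'\}$, in
particular at $P,G,E,B$.
\item $T$ is of weak type at the points of $\mathcal E$ with $1<r<\infty$,
in particular at $K$.
\item $T$ is not of strong type at any point of $\mathcal E$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sufficient part for $n\geq3$]\label{thm:three}
If $n\geq3$, then $T$ is of strong type at every point of $\mathcal R$.
\end{theorem}

\begin{remark}
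Theorems~\ref{thm:nec}, \ref{thm:two} and~\ref{thm:three} contain every
assertion of Theorem~\ref{SSthm}, and they determine exactly when
\eqref{strong} holds. For $n\geq3$ they replace the restricted and
restricted weak type estimates at $E,P,K$ by strong type estimates.
\end{remark}

\section{Proof of Theorem~\ref{thm:nec}}\label{nec}

Taking every $f_h=\chi_{[-L,L]}$ in \eqref{form} gives
$L\lesssim L^{|\alpha|}$ for $L\geq2$. Hence $|\alpha|\geq1$.

Now fix $k\neq l$ in $\{0,\dots,n\}$, and let $e_0,\dots,e_n$ be the standard
basis of $\R^{n+1}$. Let $y^*$ be the positive multiple of $e_k-e_l$ in
$\Sigma$ if $k,l\neq0$, and let $y^*=e_{\max(k,l)}$ otherwise. In both cases
$\partial_kQ(y^*)\neq0$, and $\partial_hQ(y^*)=0$ for $h\neq k,l$. Write
$\eta=y-y^*$. By the implicit function theorem, near $y^*$ the cylinder is
the graph of a smooth function of $(\eta_h)_{h\neq k}$. On this graph,
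Taylor's formula and \eqref{graph} give
\begin{equation}\label{local}
|\eta_k|\leq c_0\Big(|\eta_l|+\sum_{h\neq k,l}\eta_h^2\Big),\qquad
d\mu\gtrsim\prod_{h\neq k}d\eta_h .
\end{equation}
For small $\delta>0$, let the $f_h$ be the characteristic functions of the
intervals $|\eta_l|\leq\delta^2$, $|\eta_k|\leq nc_0\delta^2$, and
$|\eta_h|\leq\delta$ for $h\neq k,l$. Then \eqref{local} and \eqref{form}
yield
$$\delta^{n+1}\lesssim\Lambda(f_0,\dots,f_n)\lesssim
\delta^{|\alpha|+\alpha_k+\alpha_l}.$$
Letting $\delta\to0$ gives the second condition in \eqref{R}.\qed

\section{Two estimates valid for every $n$}\label{lemmas}

On $\Sigma$ we have $\sum_{j=1}^n(\partial_jQ)^2=4$ and
$\sum_{h=0}^n\partial_hQ=0$. By the first identity, some $|\partial_kQ|$ is
at least $2n^{-1/2}$. By the second, another one is at least $2n^{-3/2}$.
So $\Sigma$ is covered by the sets
$$\Sigma_{kl}=\{y\in\Sigma:\ |\partial_kQ(y)|\geq n^{-2},\
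|\partial_lQ(y)|\geq n^{-2}\},\qquad 0\leq k<l\leq n .$$
Let $\mu_{kl}$ be the restriction of $\mu$ to $\Sigma_{kl}$ and
$\Lambda_{kl}$ the corresponding form, so that
$\Lambda\leq\sum_{k<l}\Lambda_{kl}$.

In this section $k$ and $l$ are fixed. We put $w_k=w_l=2$ and $w_h=1$ for
all other $h$. Then $\sum_hw_h=n+3$, and the condition in \eqref{R} for this
pair is $w\cdot\alpha\leq n+1$.

\begin{lemma}\label{sets}
Let $\gamma\in[0,1]^{n+1}$ satisfy $w\cdot\gamma=n+1$, and let
$X_0,\dots,X_n\subset\R$ be Borel sets of finite positive measure. Then
$$\mu_{kl}(X_0\times\dots\times X_n)\lesssim\prod_{h=0}^n|X_h|^{\gamma_h},$$
with a constant depending only on $n$.
\end{lemma}

\begin{proof}
Write $X=\prod_hX_h$, $\xi_h=|X_h|^{1/w_h}$ and $b_h=w_h(1-\gamma_h)$. The
$b_h$ are nonnegative and their sum is $2$. The claim is that
$$\mu_{kl}(X)\lesssim|X|\Big/\prod_h\xi_h^{b_h}.$$
Choose $j\neq i$ so that $\xi_j$ is the largest of the $\xi_h$ and $\xi_i$
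is the next largest.

\smallskip\noindent\textbf{Case 1: $w_j=2$.}
Here $\prod_h\xi_h^{b_h}\leq\xi_j^2=|X_j|$. Since $|\partial_jQ|\gtrsim1$ on
$\Sigma_{kl}$, formula \eqref{graph} gives $\mu_{kl}(X)\lesssim|X|/|X_j|$,
which is enough.

\smallskip\noindent\textbf{Case 2: $w_j=1$.}
Now $b_j\leq1$, so
$\prod_h\xi_h^{b_h}\leq\xi_j^{b_j}\xi_i^{2-b_j}\leq\xi_j\xi_i$. It is
therefore enough to show that
\begin{equation}\label{plane}
\mu_{kl}(X)\lesssim|X_i|^{1-1/w_i}\prod_{h\neq i,j}|X_h| .
\end{equation}
Fix the variables $y'=(y_h)_{h\neq i,j}$. The nonnegative form $Q$ vanishes
only on the line $\R(1,\dots,1)$, so it is positive definite on the
$(y_i,y_j)$-plane. Completing the square in $y_j$ and then in $y_i$ gives
$$Q=u^2+v^2+q(y'),$$
where $u,v$ are linear forms with $\partial_ju\neq0$, $\partial_jv=0$ and
$\partial_iv\neq0$. Only those $y'$ with $q(y')<1$ contribute to
\eqref{graph}. For them the slice of $\Sigma$ is the circle
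$u^2+v^2=\rho^2$, where $\rho=\sqrt{1-q(y')}$, and on this circle
$$|\partial_jQ|\simeq|u|=\sqrt{\rho^2-v^2},\qquad|\partial_iQ|\lesssim\rho .$$
Apply \eqref{graph}, drop the condition $y_j\in X_j$, and integrate first in
$y_i$. After the substitution $s=v/\rho$, this inner integral is at most a
constant times
$$\int_Y\frac{ds}{\sqrt{1-s^2}}\lesssim\min\big(1,|Y|^{1/2}\big),$$
where $Y\subset(-1,1)$ and $|Y|\lesssim|X_i|/\rho$. If $w_i=1$, we use the
bound $1$. If $w_i=2$, a slice that meets $\Sigma_{kl}$ has
$\rho\gtrsim|\partial_iQ|\gtrsim1$, and we use the bound
$|Y|^{1/2}\lesssim|X_i|^{1/2}$. Either way the inner integral is
$\lesssim|X_i|^{1-1/w_i}$. Integration in $y'$ gives \eqref{plane}.
\end{proof}

\begin{lemma}\label{functions}
Let $\alpha\in\mathcal R$ and $I=\{h:0<\alpha_h<1\}$. Then
$$\Lambda_{kl}(f_0,\dots,f_n)\lesssim\prod_{h=0}^n\|f_h\|_{p_h}$$
under any one of the following assumptions:
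\begin{enumerate}[(a)]
\item $w\cdot\alpha<n+1$;
\item $I$ is empty, or $\sum_{h\in I}\alpha_h\geq1$;
\item $f_h$ is a characteristic function for some $h\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_h(t)=|\{f_h>t\}|$. By Fubini's theorem,
\begin{equation}\label{layers}
\Lambda_{kl}(f_0,\dots,f_n)=\int\mu_{kl}\Big(\prod_{h=0}^n\{f_h>t_h\}\Big)
\,dt_0\cdots dt_n .
\end{equation}
Here and below $t_h$ runs over $(0,\|f_h\|_\infty)$. We apply
Lemma~\ref{sets} to the integrand. We also use H\"older's inequality for
nonnegative sequences, in the form
$\sum_z\prod_ha_h(z)\leq\prod_h\|a_h\|_{\ell^{p_h}}$ whenever
$\sum_h1/p_h\geq1$.

\smallskip\noindent\textbf{Case 1: $w\cdot\alpha<n+1$.}
Suppose first that each $f_h$ is supported in an interval of length $3$, and
normalise $\|f_h\|_{p_h}=1$. Take
$\gamma_h=\alpha_h+\theta(1-\alpha_h)$, with $\theta\in(0,1)$ chosen so that
$w\cdot\gamma=n+1$. Then \eqref{layers} is
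$\lesssim\prod_h\int m_h(t_h)^{\gamma_h}\,dt_h$. Each factor is bounded.
This is clear for $h\notin I$. For $h\in I$ it holds because
$m_h(t)\leq\min(3,t^{-p_h})$ and $p_h\gamma_h>1$.

For general $f_h$, put $J_z=[z-1,z+2]$ for $z\in\Z$. The cubes $J_z^{n+1}$
cover $\Sigma$, and $|\alpha|\geq1$. Hence
$$\Lambda_{kl}(f_0,\dots,f_n)\lesssim\sum_{z\in\Z}\prod_h\|f_h\chi_{J_z}\|_{p_h}
\lesssim\prod_h\|f_h\|_{p_h}.$$

\smallskip\noindent\textbf{Case 2: $w\cdot\alpha=n+1$, and (b) or (c) holds.}
For $h\notin I$ we have $\int m_h(t_h)^{\alpha_h}\,dt_h=\|f_h\|_{p_h}$. If $I$
is empty, the choice $\gamma=\alpha$ finishes the proof. Otherwise, for
$h\in I$ and $s\in\Z$, put
$$L_h(s)=\{t>0:\ 2^s\leq m_h(t)^{1/w_h}<2^{s+1}\},\qquad
a_h(s)=2^{sw_h\alpha_h}|L_h(s)| .$$
Each $L_h(s)$ is an interval, and $|L|^p\leq\int_Lpt^{p-1}dt$ for every
interval $L\subset(0,\infty)$ and $p\geq1$. Thus
\begin{equation}\label{seq}
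\sum_sa_h(s)^{p_h}\leq\int_0^\infty p_ht^{p_h-1}m_h(t)\,dt=\|f_h\|_{p_h}^{p_h}.
\end{equation}
Let $\epsilon=\min_{h\in I}\min(\alpha_h,1-\alpha_h)>0$. Given
$(s_h)\in\Z^I$, let $s_i$ be its smallest entry and $s_j$ its largest. On
the part of \eqref{layers} where $t_h\in L_h(s_h)$ for all $h\in I$, use
Lemma~\ref{sets} with
$$\gamma=\alpha+\epsilon\Big(\frac{e_i}{w_i}-\frac{e_j}{w_j}\Big).$$
This vector lies in $[0,1]^{n+1}$ and satisfies $w\cdot\gamma=n+1$.
Replacing $\alpha$ by $\gamma$ gains a factor
$\simeq2^{-\epsilon(s_j-s_i)}$, so
\begin{equation}\label{sum}
\Lambda_{kl}(f_0,\dots,f_n)\lesssim\prod_{h\notin I}\|f_h\|_{p_h}
\sum_{(s_h)\in\Z^I}2^{-\epsilon(\max s_h-\min s_h)}\prod_{h\in I}a_h(s_h).
\end{equation}
Fix $h_0\in I$ and write $s_h=z+d_h$ with $z=s_{h_0}$. For each $(d_h)$ we
have
$$\sum_{z\in\Z}\prod_{h\in I}a_h(z+d_h)\leq\prod_{h\in I}\|a_h\|_{\ell^{p_h}}.$$
Under (b) this is H\"older's inequality. Under (c) it holds because one of
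the sequences, and hence the sum, has at most one nonzero term. Finally
$\max s_h-\min s_h\geq\max|d_h|$, and
$\sum_{(d_h)}2^{-\epsilon\max|d_h|}<\infty$. The lemma now follows from
\eqref{sum} and \eqref{seq}.
\end{proof}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:three}}\label{suf}

\subsection*{Strong type estimates}
Let $\alpha\in\mathcal R$. If (a) or (b) of Lemma~\ref{functions} applies to
every pair $k,l$, then \eqref{form} follows by summing over the pairs.
Otherwise there is a pair with
$$|\alpha|+\alpha_k+\alpha_l=n+1,\qquad\text{and}\qquad
0<\tau:=\sum_{h\in I}\alpha_h<1 .$$
We show that this forces $n=2$ and $\alpha\in\mathcal E$.

By \eqref{R}, $\alpha_k$ and $\alpha_l$ are the two largest coordinates of
$\alpha$. Label them so that $\alpha_k\leq\alpha_l$. Since
$|\alpha|\geq1>\tau$, some coordinate equals $1$, so $\alpha_l=1$. Since
$|\alpha|-\tau$ is an integer, $|\alpha|$ is not an integer, and the
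displayed equation gives $\alpha_k<1$. Hence $|\alpha|=1+\tau$ and
$$n+1=2+\tau+\alpha_k<4 .$$
So $n=2$. If $j$ is the third index, the equation becomes
$\alpha_j+2\alpha_k=1$. As $0\leq\alpha_j\leq\alpha_k$, this says that
$\alpha\in\mathcal E$. We have proved Theorem~\ref{thm:three} and
Theorem~\ref{thm:two}(1).

\subsection*{Restricted and weak type estimates on $\mathcal E$}
At every point of $\mathcal E$ other than $K$ and $K'$, the set $I$ contains
$1$ or $2$. If $f_1$ and $f_2$ are characteristic functions,
Lemma~\ref{functions}(c) then gives \eqref{form} for arbitrary $f_0$. This
is Theorem~\ref{thm:two}(2).

If $1<r<\infty$, then $0\in I$. Apply Lemma~\ref{functions}(c) with
$f_0=\chi_X$, where $X$ is any bounded Borel subset of
$\{T(f_1,f_2)>\lambda\}$. We get
$\lambda|X|\lesssim|X|^{1-1/r}\|f_1\|_{p_1}\|f_2\|_{p_2}$, which proves
Theorem~\ref{thm:two}(3).

\subsection*{Failure of strong type on $\mathcal E$}
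Label the indices $0,1,2$ as $j,k,l$ so that $\alpha_l=1$, $\alpha_k=t$ and
$\alpha_j=1-2t$. In the coordinates $\eta$ of Section~\ref{nec}, for small
$\delta>0$, take
$$f_l=\chi_{\{|\eta_l|\leq\delta^2\}},\qquad
f_k=\frac{\chi_{\{|\eta_k|\leq1\}}}{(|\eta_k|+\delta^2)^{t}},\qquad
f_j=\frac{\chi_{\{|\eta_j|\leq1\}}}{(|\eta_j|+\delta)^{1-2t}} .$$
Then $\prod_h\|f_h\|_{p_h}\simeq\delta^2(\log\frac1\delta)^{1-t}$. Let $c>0$
be a small constant. On the part of the graph where $|\eta_l|\leq\delta^2$
and $\delta\leq\eta_j\leq c$, \eqref{local} gives
$|\eta_k|\lesssim\eta_j^2$, and so $f_jf_k\gtrsim1/\eta_j$. Therefore
$$\Lambda(f_0,f_1,f_2)\gtrsim\delta^2\int_\delta^c\frac{d\eta_j}{\eta_j}
\simeq\delta^2\log\frac1\delta .$$
Since $t>0$, \eqref{form} fails as $\delta\to0$. This proves
Theorem~\ref{thm:two}(4).\qed

\begin{thebibliography}{99}

\bibitem{BS} J.-G. Bak and Y.-S. Shim, \emph{Endpoint inequalities for
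spherical multilinear convolutions}, J. Funct. Anal. \textbf{157} (1998),
534--553.

\bibitem{Bo} T. Borges, \emph{Survey on bilinear spherical averages and
associated maximal operators}, J. Geom. Anal. \textbf{36} (2026), Paper
No.~94.

\bibitem{Ch} M. Christ, \emph{On the restriction of the Fourier transform to
curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc.
\textbf{287} (1985), 223--238.

\bibitem{J} S. Janson, \emph{On interpolation of multi-linear operators},
Function spaces and applications (Lund, 1986), Lecture Notes in Math.
\textbf{1302}, Springer, 1988, 290--302.

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators
given by singular multipliers}, J. Amer. Math. Soc. \textbf{15} (2002),
469--496.

\bibitem{Ob} D. M. Oberlin, \emph{Multilinear convolutions defined by
measures on spheres}, Trans. Amer. Math. Soc. \textbf{310} (1988), 821--835.

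\bibitem{SS} S. Shrivastava and K. Shuin, \emph{$L^p$ estimates for
multilinear convolution operators defined with spherical measure}, Bull.
Lond. Math. Soc. \textbf{53} (2021), 1045--1060. Our references are to the
version arXiv:2006.03754.

\bibitem{W} X. Wei, \emph{Endpoint estimates for the bilinear circular
averaging operator}, arXiv:2610.24465 (2026).

\end{thebibliography}

\end{document}
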